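\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\arm}{\operatorname{arm}}
\newcommand{\leg}{\operatorname{leg}}

\begin{document}

\title[Normal approximation for Jack measures]{The Exact Order of the Error in the Normal Approximation for Jack Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Kolmogorov distance between the Jack deformation of the character ratio and the standard normal law has exact order $\min\{1,\max\{\sqrt\alpha,1/\sqrt\alpha\}/n\}$, uniformly in $n\ge2$ and $\alpha>0$. This proves the bound conjectured by Fulman in 2004, and shows that the term $n^{-1/2}$ in the conjecture can be deleted. In particular, the rate for the Plancherel measure is $1/n$. We also obtain a non-uniform bound of the same order and, for fixed $\alpha$, the exact asymptotic constant.
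\end{abstract}

\maketitle

\section{Introduction and main results}

The irreducible representations of the symmetric group on $n$ letters are indexed by the partitions $\lambda$ of $n$, and the Plancherel measure gives $\lambda$ the mass $\dim(\lambda)^2/n!$. Identify $\lambda$ with its Young diagram, with row lengths $\lambda_i$ and column lengths $\lambda_i'$. For a box $B$, let $\arm(B)$ count the boxes to its right and $\leg(B)$ the boxes below it. For $\alpha>0$, the Jack$_\alpha$ measure is
\[
\PP_\alpha(\{\lambda\})=\frac{\alpha^n n!}{\prod_{B\in\lambda}(\alpha\arm(B)+\leg(B)+1)(\alpha\arm(B)+\leg(B)+\alpha)} .
\]
The case $\alpha=1$ is the Plancherel measure. We study
\[
W_{n,\alpha}=\frac{\sum_i\left(\alpha\binom{\lambda_i}2-\binom{\lambda_i'}2\right)}{\sqrt{\alpha\binom n2}},
\qquad
d_{n,\alpha}=\sup_{x\in\R}|\PP_\alpha(W_{n,\alpha}\le x)-\Phi(x)|,
\]
where $\Phi$ is the standard normal distribution function. By Frobenius' formula, $W_{n,1}$ is the character ratio at a transposition, scaled to have variance one. Its asymptotic normality is a theorem of Kerov \cite{K93}.

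For fixed $\alpha$, Fulman obtained $d_{n,\alpha}=O(n^{-1/4})$ in \cite{F04} and $d_{n,\alpha}=O(n^{-1/2})$ in \cite{F06}. Shao and Su \cite{SS} gave an explicit constant for $\alpha=1$. In \cite{F04}, Fulman conjectured that for $\alpha\ge1$ the correct bound is a universal multiple of
\begin{equation}\label{conj}
\max\{1/\sqrt n,\ \sqrt\alpha/n\}.
\end{equation}
Fulman and Goldstein \cite{FG} proved a bound of this order for the Wasserstein distance. For the Kolmogorov distance, the best result we know is that of Chen, Rai\v c and Th\`anh \cite{CRT}:
\begin{equation}\label{crt}
d_{n,\alpha}\le 8.2\max\left\{\frac1{\sqrt n},\frac{\max\{\sqrt\alpha,1/\sqrt\alpha\}\log n}{n}\right\},\qquad n\ge3.
\end{equation}
They also proved a non-uniform version, part of which was recovered by Th\`anh and Tu \cite{TT}. The logarithm is removed for $\alpha\ge n^{1+\varepsilon}$, with $\varepsilon>0$ fixed, in \cite{CRT} and by Chen, Goldstein and R\"ollin \cite{CGR}. All these bounds come from Stein's method, and none is of smaller order than $n^{-1/2}$. In this paper we use characteristic functions to find the order of $d_{n,\alpha}$ for all $n$ and $\alpha$.

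Throughout, we write
\[
a=\sqrt\alpha,\qquad b=a-\frac1a,\qquad \delta=\frac{\max\{a,1/a\}}n,\qquad \sigma_n=\sqrt{\tbinom n2}.
\]
Unless stated otherwise, $c$ and $C$ are positive universal constants, and $c_p$ and $C_p$ depend only on $p$. Their values may change from line to line.

\begin{thm}\label{T1}
For all $n\ge2$ and all $\alpha>0$,
\[
c\min\{1,\delta\}\le d_{n,\alpha}\le C\min\{1,\delta\}.
\]
\end{thm}

\begin{rem}
Theorem \ref{T1} proves the conjectured bound \eqref{conj}, and shows that it is not sharp when $\alpha=o(n)$. For fixed $\alpha$ it improves \eqref{crt} by a factor of order $\sqrt n$. Unlike \cite{CRT}, we do not give numerical values for the constants.
\end{rem}

\begin{thm}\label{T2}
Let $n\ge2$, $p\ge1$ and $n^{-2}\le\alpha\le n^2$. Then for all $x\in\R$,
\[
|\PP_\alpha(W_{n,\alpha}\le x)-\Phi(x)|\le\frac{C_p\,\delta}{1+|x|^p}.
\]
\end{thm}

Integrating over $x$ shows that the Wasserstein distance is at most $C\delta$ in this range, which improves the rate in \cite{FG}. For fixed $\alpha$ we can also identify the constant. Put $\ell=(uv)^{-1/2}$ if $\alpha=u/v$ in lowest terms, and $\ell=0$ if $\alpha$ is irrational.

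\begin{thm}\label{T3}
For every fixed $\alpha>0$,
\[
\lim_{n\to\infty}n\,d_{n,\alpha}=\sup_{x\in\R}\Phi'(x)\left(\frac{|\sqrt2\,b(x^2-1)+x^3-3x|}{6}+\frac{\ell}{\sqrt2}\right).
\]
\end{thm}

For the Plancherel measure this limit is approximately $0.33$.

The main difficulty is to make $\E e^{itW_{n,\alpha}}$ small for $|t|$ as large as $c/\delta$. Like \cite{F06,FG,CRT}, we use Kerov's growth process. Section \ref{S2} shows that the last $k$ steps of this process contribute to the characteristic function almost as $k$ independent steps would. Section \ref{S3} controls one step, using the variational inequality of Logan and Shepp \cite{LS} and Vershik and Kerov \cite{VK}. Section \ref{S4} combines the two, and the theorems are proved in Section \ref{S5}.

Transposing $\lambda$ shows that $W_{n,1/\alpha}$ has the law of $-W_{n,\alpha}$, and the three theorems are invariant under this symmetry. \emph{From now on we assume $\alpha\ge1$}, so that $\delta=a/n\ge1/n$. We write $W=W_{n,\alpha}$ and $\PP=\PP_\alpha$.

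\section{A many-step inequality for Kerov's growth process}\label{S2}

The content of the box $B$ in row $i$ and column $j$ is $c(B)=a(j-1)-(i-1)/a$. For a partition $\nu$, set
\begin{equation}\label{G}
G_\nu(z)=\frac1z\prod_{B\in\nu}g(z-c(B)),\qquad g(u)=1+\frac1{(u-a)(u+1/a)}.
\end{equation}
We use the following result of Kerov \cite{K00}. One has $G_\nu(z)=\sum_x\mu_\nu(x)/(z-x)$, where $x$ runs over the contents of the boxes that can be added to $\nu$, and $\mu_\nu$ is a probability measure. Moreover, consider the Markov chain $\emptyset=\lambda(0)\subset\lambda(1)\subset\cdots$ which adds to $\nu$ the box of content $x$ with probability $\mu_\nu(x)$. Then $\lambda(j)$ has the Jack$_\alpha$ law on partitions of $j$. (Kerov writes $G_\nu$ in terms of the corners of $\nu$; the product \eqref{G} telescopes to his expression.)

Let $X_j$ be the content of the $j$th box added, and let $S_j=X_1+\dots+X_j$. Then $W=S_n/\sigma_n$. Let $M_p(\nu)$ be the $p$th moment of $\mu_\nu$. Expanding \eqref{G} at infinity gives, for $\nu=\lambda(j)$,
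\begin{equation}\label{mom}
\begin{gathered}
M_1=0,\qquad M_2=j,\qquad M_3=2S_j+bj,\\
M_4=\tbinom j2+(b^2+1)j+3\sum_{i\le j}(X_i^2+bX_i).
\end{gathered}
\end{equation}
Thus $(S_j)$ is a martingale, $\E S_j^2=\binom j2$, and $\E M_4=2j^2-j+b^2j$, as in \cite{F06}. By \eqref{mom}, the third and fourth cumulants of $S_{j+1}$ exceed those of $S_j$ by
\begin{equation}\label{incr}
bj\qquad\text{and}\qquad 8\tbinom j2+b^2j-j^2-j,
\end{equation}
respectively. Hence the third and fourth cumulants of $W$ are
\begin{equation}\label{cum}
\kappa_3=b/\sigma_n,\qquad \kappa_4=(2n-6+b^2)/\sigma_n^2 .
\end{equation}
The following routine bounds are proved in the Appendix.

\begin{lem}\label{Lmom}
Let $p\ge2$, $0\le j<n$ and $\alpha\le n^2$. Then
\begin{gather*}
\E|X_{j+1}|^p\le C_p\,n(n+\alpha)^{p/2-1},\qquad \E|W|^p\le C_p,\\
\|M_4(\lambda(j))-\E M_4(\lambda(j))\|_p\le C_p\sqrt n\,(n+\alpha).
\end{gather*}
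\end{lem}

Let $\psi_\nu(r)=\sum_x\mu_\nu(x)e^{irx}$, and let $\nu+x$ denote $\nu$ with the box of content $x$ added. Put
\[
K(u)=\frac{i(e^{iua}-e^{-iu/a})}{a+1/a},\qquad\text{so that } |K(u)|\le u\text{ for }u\ge0.
\]
For $\operatorname{Im}z<0$ we have
\[
\int_0^\infty e^{-irz}\psi_\nu(r)\,dr=-iG_\nu(z),\qquad \int_0^\infty e^{-iuz}K(u)\,du=g(z)-1.
\]
By uniqueness of Laplace transforms, the identity $G_{\nu+x}(z)=G_\nu(z)g(z-x)$ becomes
\begin{equation}\label{volt}
\psi_{\nu+x}(r)=\psi_\nu(r)+\int_0^rK(u)e^{iux}\psi_\nu(r-u)\,du,\qquad r\ge0.
\end{equation}

Now start the chain at a fixed partition $\nu_0=\nu$. Let $\nu_j$ be its state after $j$ steps, let $Y_j$ be the $j$th content added, and define
\[
\Psi_k(\nu,s)=\E e^{is(Y_1+\dots+Y_k)}.
\]

\begin{prop}\label{Pmany}
Let $s>0$, $k\ge1$ and $\rho=\max\{1/2,|\psi_\nu(s)|\}$.

(i) If $ks\le1/8$, then $|\Psi_k(\nu,s)|\le(\rho+9ks^2)^k$.

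(ii) If $\theta:=s^{-1/3}e^{9ks^{2/3}}\int_0^{ks}|\psi_\nu(r)|\,dr\le1$, then $|\Psi_k(\nu,s)|\le(\rho+\theta)^k$.
\end{prop}

\begin{proof}
Take $L=5$ for (i) and $L=0$ for (ii). On $[0,\infty)$, define
\[
w_0=|\psi_\nu|,\qquad w_{j+1}(r)=w_j(r)+\int_0^r8ue^{Lju}w_j(r-u)\,du,
\]
and put $\rho_j=\max\{1/2,w_j(s)\}$. Suppose for the moment that
\begin{equation}\label{star}
w_j(s+u)\le4e^{Lju}\qquad\text{for }0\le j<k,\ 0\le u\le(k-1)s.
\end{equation}
We claim that for $0\le j\le k$, and for every finite (possibly empty) family of numbers $r_l\ge0$ with $\sum_lr_l\le(k-j)s$,
\begin{equation}\label{ind}
\Big|\E\Big[e^{is(Y_1+\dots+Y_j)}\prod_l\psi_{\nu_j}(r_l)\Big]\Big|\le\rho_0\cdots\rho_{j-1}\prod_lw_j(r_l).
\end{equation}
This is clear for $j=0$. Assume it for some $j<k$, and let $\sum_l r_l\le(k-j-1)s$. By \eqref{volt},
\begin{multline*}
\E\Big[e^{isY_{j+1}}\prod_l\psi_{\nu_{j+1}}(r_l)\,\Big|\,\nu_0,\dots,\nu_j\Big]\\
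=\sum_A\prod_{l\notin A}\psi_{\nu_j}(r_l)\int\psi_{\nu_j}\Big(s+\sum_{l\in A}u_l\Big)\prod_{l\in A}K(u_l)\psi_{\nu_j}(r_l-u_l)\,du_l,
\end{multline*}
where $A$ runs over all sets of indices and $0\le u_l\le r_l$. In each term the arguments of $\psi_{\nu_j}$ add up to $s+\sum_l r_l\le(k-j)s$, so the induction hypothesis applies. By \eqref{star} and $\rho_j\ge1/2$, for every $A$, including the empty set,
\[
w_j\Big(s+\sum_{l\in A}u_l\Big)\le\rho_j\prod_{l\in A}8e^{Lju_l}.
\]
Using $|K(u)|\le u$, the resulting bound factorizes into $\rho_0\cdots\rho_j\prod_lw_{j+1}(r_l)$. This proves \eqref{ind}. In particular, $|\Psi_k(\nu,s)|\le\rho_0\cdots\rho_{k-1}$.

It remains to verify \eqref{star} and to bound $w_j(s)$. Let $\pi_0$ be the unit mass at $0$. Then $w_j=w_0*\pi_j$, where $\pi_j$ is the convolution of the measures $\pi_0+8ue^{Liu}\,du$ over $0\le i<j$.

In case (i),
\[
\int e^{-5ju}\,\pi_j(du)=\prod_{i<j}\Big(1+\frac8{25(j-i)^2}\Big)\le e^{8\pi^2/150}<2.
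\]
Since $w_0\le1$, we get $w_j(r)\le2e^{5jr}$. This gives \eqref{star}, because $2e^{5js}\le2e^{5/8}<4$. Furthermore, as $8ks^2\le1/8$,
\[
w_j(s)-w_0(s)\le\pi_j((0,s])\le(1+4e^{5/8}s^2)^j-1\le e^{8ks^2}-1\le9ks^2 .
\]

In case (ii), use $u^q/q!\le s^{q/3}e^{us^{-1/3}}$. On $(0,ks]$ the density of $\pi_j$ is
\[
\sum_{l=1}^j\binom jl\frac{8^lu^{2l-1}}{(2l-1)!}\le s^{-1/3}e^{ks^{2/3}}(1+8s^{2/3})^k\le s^{-1/3}e^{9ks^{2/3}}.
\]
Hence $w_j\le w_0+\theta\le2$ on $[0,ks]$. This gives both \eqref{star} and $\rho_j\le\rho+\theta$.
\end{proof}

\section{A semicircle approximation for transition measures}\label{S3}

Let $\psi_*$ be the characteristic function of the semicircle law on $[-2,2]$. The estimates in the next proposition are crude, but they are uniform in $\alpha$ and fail only with very small probability.

\begin{prop}\label{Psemi}
Let $\nu$ have the Jack$_\alpha$ law on partitions of $m\ge1$. With probability at least $1-e^{-\sqrt m}$, all of the following hold:

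(i) $|\psi_\nu(r)-\psi_*(r\sqrt m)|\le C\sqrt{ar}$ for all $r>0$;

(ii) $\int_v^{v+1}|\psi_\nu(r)|\,dr\le C(\alpha/m)^{1/12}$ for all $v\in\R$;

(iii) $\mu_\nu$ has at least $c\sqrt m/a$ atoms.
\end{prop}

We first recall the variational inequality. Replace each box $(i,j)$ of $\nu$ by the rectangle $[(j-1)a,ja]\times[(i-1)/a,i/a]$. The union $D$ of these rectangles is a continuous diagram of area $m$. For $(x,y)\in D$, let $h(x,y)$ be its hook length, that is, the sum of its distances to the boundary of $D$ in the two positive coordinate directions. Let $v_D(u)$ be the Lebesgue measure of $\{y:(u+y,y)\in D\}$. The corresponding function for the Plancherel limit shape of area $m$ is
\[
v_*(u)=\frac1\pi\Big(u\arcsin\frac u{2\sqrt m}+\sqrt{4m-u^2}\Big)-\frac{|u|}2\qquad(|u|\le2\sqrt m),
\]
with $v_*=0$ elsewhere. Put
\[
f=v_D-v_*,\qquad \hat f(\xi)=\int e^{i\xi u}f(u)\,du,\qquad \mathcal E(\nu)=\int|\xi||\hat f(\xi)|^2\,d\xi .
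\]
The inequality of \cite{LS,VK} (see also \cite[Chapter 1]{Ro}) reads, in this normalization,
\begin{equation}\label{vk}
2\iint_D\log h\ \ge\ m\log m-m+\tfrac12\mathcal E(\nu).
\end{equation}
The difference between the two sides is $2\int_{|u|>2\sqrt m}f(u)\operatorname{arccosh}\frac{|u|}{2\sqrt m}\,du\ge0$.

\begin{lem}\label{Len}
We have $\PP(\mathcal E(\nu)>16a\sqrt m)\le e^{-a\sqrt m}$.
\end{lem}

\begin{proof}
For a box $B$, put $h_1=a\arm(B)+(\leg(B)+1)/a$ and $h_2=h_1+b$. Then
\begin{equation}\label{hook}
\PP(\{\nu\})=m!\Big/\prod_{B\in\nu}h_1h_2 .
\end{equation}
The mean of $h$ over the rectangle of $B$ is $(h_1+h_2)/2$. Jensen's inequality, \eqref{vk} and $m!\le e\sqrt m(m/e)^m$ therefore give
\begin{equation}\label{PE}
\PP(\{\nu\})e^{\mathcal E(\nu)/2}\le e\sqrt m\prod_{B\in\nu}(1+\beta_B),\qquad\beta_B=\frac{b^2}{4h_1h_2}.
\end{equation}

Consider first the boxes with positive arm. For them,
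\[
\beta_B\le\frac{\alpha^2}{4(\alpha\arm(B)+\leg(B)+1)^2}.
\]
Arms are distinct within a row and legs are distinct within a column. So these $\beta_B$ sum to at most $1/2$ in each row and to at most $\alpha/4$ in each column. Every box lies in a column of index at most $\sqrt m/a$ or in a row of index at most $a\sqrt m$. Hence their total is at most $\frac34a\sqrt m$.

For a box with zero arm, $\beta_B\le\alpha/(\leg(B)+1)$. If $\nu$ has $d_j$ parts equal to $j$, these boxes contribute at most $\prod_j\binom{\alpha+d_j}{d_j}$ to the product in \eqref{PE}. With $\gamma=a/\sqrt m$, the sum over all partitions of $m$ satisfies
\[
\sum_{\nu}\prod_j\binom{\alpha+d_j}{d_j}\le e^{\gamma m}\prod_{j\ge1}(1-e^{-\gamma j})^{-\alpha-1}\le\exp\Big(\gamma m+\frac{(\alpha+1)\pi^2}{6\gamma}\Big)\le e^{5a\sqrt m}.
\]
Summing \eqref{PE} over $\nu$ yields $\E e^{\mathcal E(\nu)/2}\le e^{7a\sqrt m}$, and Markov's inequality completes the proof.
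\end{proof}

\begin{proof}[Proof of Proposition \ref{Psemi}]
Assume that $\mathcal E(\nu)\le16a\sqrt m$. The integral of $(z-x+y)^{-2}$ over the rectangle of $B$ is $\log g(z-c(B))$. Hence
\[
zG_\nu(z)=\exp\int \frac{v_D(u)}{(z-u)^2}\,du.
\]
The same formula with $v_*$ in place of $v_D$ gives the Cauchy transform $G_*$ of the semicircle law on $[-2\sqrt m,2\sqrt m]$; see \cite{K93b}. Thus $G_\nu=G_*e^J$, where $J(z)=\int f(u)(z-u)^{-2}\,du$. By Plancherel's theorem, for every $\eta>0$,
\begin{gather*}
\int|J(x+i\eta)|^2dx\le C\int\xi^2e^{-2\eta|\xi|}|\hat f(\xi)|^2d\xi\le\frac{Ca\sqrt m}\eta,\\
\int|G_*(x+i\eta)|^2dx\le2\pi\int_0^\infty|\psi_*(r\sqrt m)|^2dr\le\frac C{\sqrt m}.
\end{gather*}

Let $p_\nu(x)=-\pi^{-1}\operatorname{Im}G_\nu(x+i\eta)$, and define $p_*$ likewise from $G_*$. These are the densities of the two measures convolved with the Cauchy law of scale $\eta$. We have $(p_*-p_\nu)_+\le|G_*||J|$. Indeed, where $|J|\le1$ this follows from $|e^J-1|\le\pi|J|$, and elsewhere it follows from $p_*\le|G_*|$. The Cauchy--Schwarz inequality now gives
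\begin{equation}\label{tv}
\int|p_\nu-p_*|=2\int(p_*-p_\nu)_+\le C\sqrt{a/\eta}\qquad\text{for all }\eta>0.
\end{equation}
Taking Fourier transforms with $\eta=1/r$ proves (i).

The Cauchy law gives mass $1/2$ to $[-\eta,\eta]$, and $p_*\le1/\sqrt m$. If $I$ is an interval of length $2$ and $\eta=(am)^{1/3}\ge1$, then \eqref{tv} gives
\[
\mu_\nu(I)\le C\big(\eta/\sqrt m+\sqrt{a/\eta}\big)\le C(\alpha/m)^{1/6}.
\]
For independent $Y,Y'$ with law $\mu_\nu$, it follows that
\[
\frac1{2\pi}\int|\psi_\nu(v+r)|^2\Big(\frac{\sin(r/2)}{r/2}\Big)^2dr=\E e^{iv(Y-Y')}(1-|Y-Y'|)_+\le C(\alpha/m)^{1/6}.
\]
This implies (ii).

Finally, if $\mu_\nu$ has $N$ atoms, then $p_\nu$ gives mass at least $1/2$ to a set of measure at most $2\eta N$. Choose $\eta$ to be a constant multiple of $a$ for which the bound in \eqref{tv} is $1/4$. Then $2\eta N/\sqrt m\ge1/4$, which proves (iii).
\end{proof}

\section{Bounds on the characteristic function}\label{S4}

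In this section $n\ge2$ and $1\le\alpha\le n^2$, so $1/n\le\delta\le1$. Note that $n/2\le\sigma_n\le n$. We write $\phi(t)=\E e^{itW}$ and $s=t/\sigma_n$.

\begin{prop}\label{Pdecay}
For every $p\ge1$, we have $|\phi(t)|\le C_p(1+|t|)^{-p}$ whenever $|t|\le c_p/\delta$.
\end{prop}

\begin{proof}
Let $s_0=2c_p\le1/8$ be a small constant, to be fixed below, and let $0<t\le c_p/\delta$. Then $sa\le s_0$ and $t\le n$. We may assume that $t$, and hence $n$, exceeds a large constant depending on $p$. For $k\le n/2$, put $m=n-k$ and $\nu=\lambda(m)$. The Markov property gives
\[
|\phi(t)|\le\E|\Psi_k(\nu,s)|.
\]

\emph{Case 1: $s\le1/(4\sqrt{n+\alpha})$.} Take $k=\lfloor1/(8s)\rfloor$. For large $t$ we have $1/(16s)\le k\le n/144$. By Lemma \ref{Lmom}, $M_4(\nu)\le3n(n+\alpha)$ outside an event of probability at most $C_pn^{-p}$. In that case, for independent $Y,Y'$ with law $\mu_\nu$,
\[
|\psi_\nu(s)|^2=\E\cos s(Y-Y')\le1-s^2m+s^4M_4(\nu)/3\le1-s^2n/4 .
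\]
Proposition \ref{Pmany}(i) applies with $\rho\le1-s^2n/8$, and gives
\[
|\Psi_k(\nu,s)|\le(1-s^2n/16)^k\le e^{-t/256}.
\]
Hence $|\phi(t)|\le e^{-t/256}+C_pn^{-p}$, which suffices.

\emph{Case 2: $s>1/(4\sqrt{n+\alpha})$.} Since $sa\le1/8$, we have $\alpha<n/3$, and so $s\sqrt m\ge1/7$. Define $\varepsilon>0$ by
\[
1-3\varepsilon=\max\Big\{1/2,\ \sup_{r\ge1/7}|\psi_*(r)|\Big\},
\]
and take $k=\lceil(p/\varepsilon)\log n\rceil$. We work on the event of Proposition \ref{Psemi}. If $s_0$ is small enough, part (i) of that proposition gives $|\psi_\nu(s)|\le1-2\varepsilon$. We also require $9(p/\varepsilon)s_0^{2/3}\le1/13$.

We now bound the quantity $\theta$ of Proposition \ref{Pmany}(ii). If $s\le(\log n)^{-2}$, then $|\psi_\nu|\le1$ gives
\[
\theta\le ks^{2/3}e^{9ks^{2/3}}\le C_p(\log n)^{-1/3}.
\]
If $s>(\log n)^{-2}$, then $\alpha\le(\log n)^4$, and Proposition \ref{Psemi}(ii) gives
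\[
\theta\le C(\log n)^{2/3}\,n^{1/13}\,k\,(\alpha/m)^{1/12}\le C_p(\log n)^2n^{-1/156}.
\]
In both cases $\theta\le\varepsilon$ for large $n$, so $|\Psi_k(\nu,s)|\le(1-\varepsilon)^k\le n^{-p}$. Hence $|\phi(t)|\le n^{-p}+e^{-\sqrt{n/2}}$, and the proof is complete.
\end{proof}

We next compare $\phi$ with its Edgeworth approximation. Let
\begin{gather*}
F_0(x)=\Phi(x)-\Phi'(x)\Big(\frac{\kappa_3}6(x^2-1)+\frac{\kappa_4}{24}(x^3-3x)\Big),\\
\phi_0(t)=\int e^{itx}dF_0(x)=e^{-t^2/2}\Big(1+\frac{\kappa_3}6(it)^3+\frac{\kappa_4}{24}t^4\Big),
\end{gather*}
and put $\Delta=\phi-\phi_0$. By \eqref{cum}, $|\kappa_3|+|\kappa_4|\le C\delta$.

\begin{prop}\label{Pexp}
For all real $t$, we have $|\Delta(t)|\le C\delta^{3/2}(|t|^3+t^{10})$.
\end{prop}

\begin{proof}
Put $f_j(s)=\E e^{isS_j}$ and $\gamma_j(s)=\exp(-\binom j2s^2/2)$. We have
\[
f_{j+1}(s)=\E\big[e^{isS_j}\psi_{\lambda(j)}(s)\big].
\]
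Expand $\psi_{\lambda(j)}(s)$ and $e^{-js^2/2}$ to fourth order, use \eqref{mom}, and replace $M_4$ by its mean. This gives
\[
f_{j+1}=e^{-js^2/2}f_j-\frac{s^3}3f_j'+e_jf_j+R_j,\qquad
e_j=\frac{(is)^3}6bj+\frac{s^4}{24}(b^2j-j^2-j).
\]
By Lemma \ref{Lmom}, for $j<n$,
\[
|R_j|\le C\big(s^4\sqrt n(n+\alpha)+|s|^5n(n+\alpha)^{3/2}+s^6n^3\big).
\]
Since $n+\alpha\le2n^2\delta$, it follows that
\[
\sum_{j<n}|R_j|\le C\delta^{3/2}(t^4+t^6),\qquad\sum_{j<n}|e_j|\le C\delta(|t|^3+t^4).
\]
Solving the recursion, we obtain for $m\le n$
\begin{equation}\label{duh}
f_m-\gamma_m=\sum_{j<m}\frac{\gamma_m}{\gamma_{j+1}}\Big(-\frac{s^3}3f_j'+e_jf_j+R_j\Big).
\end{equation}
The ratios in \eqref{duh} are at most $1$, and $|f_j'|\le n$. Hence
\[
|f_m-\gamma_m|\le C\delta(|t|^3+t^6)\qquad(m\le n).
\]
Also $|f_m''-\gamma_m''|\le n^2$. Taylor's formula with step $\delta^{1/2}/n$ in $s$ therefore gives
\[
|f_m'-\gamma_m'|\le Cn\delta^{1/2}(1+t^6)\qquad(m\le n).
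\]

Now take $m=n$ in \eqref{duh}. Replace $f_j$ by $\gamma_j$, and $f_j'$ by $\gamma_j'=-s\binom j2\gamma_j$. Then replace $\gamma_n\gamma_j/\gamma_{j+1}$ by $\gamma_n$; these two quantities differ by at most $js^2/2\le2t^2/n$. The errors, together with the terms $R_j$, total at most $C\delta^{3/2}(|t|^3+t^{10})$. What remains is
\[
\gamma_n\sum_{j<n}\Big(\frac{s^4}3\binom j2+e_j\Big)=e^{-t^2/2}\Big(\frac{\kappa_3}6(it)^3+\frac{\kappa_4}{24}t^4\Big),
\]
by \eqref{incr}.
\end{proof}

Proposition \ref{Pdecay} with $p=62$ bounds $|\Delta(t)|$ by $C(1+|t|)^{-62}$. Take the geometric mean of this bound and that of Proposition \ref{Pexp}, with weights $1/6$ and $5/6$. We obtain a universal $c_0>0$ such that
\begin{equation}\label{key}
|\Delta(t)|\le\frac{C\delta^{5/4}|t|}{(1+|t|)^3}\quad\text{and}\quad|\phi(t)|\le\frac C{(1+|t|)^3}\qquad\text{for }|t|\le c_0/\delta.
\end{equation}

\section{Proofs of the main results}\label{S5}

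Let $F(x)=\PP(W\le x)$. We use Esseen's inequality in the following form \cite[Chapter V]{Pe}. Let $F_1$ be bounded and nondecreasing, and let $F_2$ be differentiable and of bounded variation, with the same limits as $F_1$ at $\pm\infty$. If $\phi_1,\phi_2$ are their Fourier--Stieltjes transforms, then for all $T>0$,
\begin{equation}\label{ess}
\sup|F_1-F_2|\le C\int_{-T}^T\frac{|\phi_1(t)-\phi_2(t)|}{|t|}\,dt+\frac{C\sup|F_2'|}T.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T2}]
It suffices to treat even integers $p$. If $\delta>c_0/2$, the result follows from Lemma \ref{Lmom} and Markov's inequality. So assume that $T=c_0/\delta\ge2$.

Put $M=5(p+1)$. By Lemma \ref{Lmom}, $\Delta$ and $\Delta^{(M)}$ are bounded by $C_p$. On an interval of length one, the Landau--Kolmogorov inequality for supremum norms states that
\[
\|\Delta^{(j)}\|\le C_p\big(\|\Delta\|^{1-j/M}\|\Delta^{(M)}\|^{j/M}+\|\Delta\|\big).
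\]
For $j\le p+1$, the right side is at most $C_p\|\Delta\|^{4/5}$. Hence, by \eqref{key},
\begin{equation}\label{der}
|\Delta^{(j)}(t)|\le C_p\delta/(1+|t|)\qquad(j\le p+1,\ |t|\le T).
\end{equation}

For $q\in\{0,p\}$, let $H_q(x)=\int_{(-\infty,x]}y^q\,d(F-F_0)(y)$. Then $|H_q(\infty)|=|\Delta^{(q)}(0)|\le C_p\delta$. Apply \eqref{ess} to
\[
F_1(x)=\int_{(-\infty,x]}y^q\,dF(y),\qquad F_2(x)=\int_{-\infty}^xy^q\,dF_0(y)+H_q(\infty)\Phi(x).
\]
Here $|\phi_1(t)-\phi_2(t)|=|\Delta^{(q)}(t)-\Delta^{(q)}(0)e^{-t^2/2}|$. By \eqref{der}, this is at most $C_p\delta\min\{|t|,1/|t|\}$ on $[-T,T]$. Therefore $\sup|H_q|\le C_p\delta$.

The case $q=0$ gives $\sup|F-F_0|\le C_p\delta$. For $x\ge1$, integration by parts gives
\[
|F(x)-F_0(x)|=\Big|\int_{(x,\infty)}y^{-p}\,dH_p(y)\Big|\le2x^{-p}\sup|H_p|,
\]
and the case $x\le-1$ is similar. Since $|F_0(x)-\Phi(x)|\le C_p\delta/(1+|x|^p)$, the theorem follows.
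\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The upper bound is trivial if $\delta>1$, and otherwise follows from Theorem \ref{T2}.

For the lower bound, suppose first that $\delta>1$ or $n\le3$. The partition with a single column has probability
\[
\prod_{j=0}^{n-1}\frac\alpha{\alpha+j}\ge e^{-\binom n2/\alpha}\ge e^{-3}.
\]
So $W$ has an atom of mass at least $e^{-3}$, and $d_{n,\alpha}\ge e^{-3}/2$.

Now let $\delta\le1$ and $n\ge4$. By \eqref{cum}, $\kappa_3+\kappa_4\ge(b+1)/n\ge\delta$. Also $\kappa_3=\E W^3$ and $\kappa_4=\E W^4-3$. Using Theorem \ref{T2} with $p=10$, we get
\[
\delta\le\int(3x^2+4|x|^3)|F(x)-\Phi(x)|\,dx\le C\sqrt{d_{n,\alpha}\,\delta}\int\frac{3x^2+4|x|^3}{\sqrt{1+x^{10}}}\,dx .
\]
The last integral is finite, so $d_{n,\alpha}\ge c\delta$.
\end{proof}

Theorem \ref{T3} requires frequencies beyond $c_0/\delta$. These are covered by the following lemma, which is proved in the Appendix.

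\begin{lem}\label{Lfar}
Fix $\alpha\ge1$ and a compact set $\mathcal K\subset\R$ containing no $s$ with $e^{isa}=e^{is/a}=1$. There are $c,C>0$, depending on $\alpha$ and $\mathcal K$, such that
\[
\sup_{s\in\mathcal K}|\E e^{isS_n}|\le C\exp(-cn^{1/8}).
\]
\end{lem}

\begin{proof}[Proof of Theorem \ref{T3}]
We follow the classical smoothing argument for lattice laws \cite[Section XVI.4]{Fe}. Here constants may depend on $\alpha$. If $\alpha$ is irrational, then $e^{isa}=e^{is/a}=1$ only for $s=0$. If $\alpha=u/v$ in lowest terms, then $a=u\ell$ and $1/a=v\ell$. In that case $S_n\in\ell\mathbb Z$, and the solutions $s$ form the lattice $(2\pi/\ell)\mathbb Z$.

Put $h=\ell/\sigma_n$. Let $F^\#$ be the distribution function of $W+hU$, where $U$ is uniform on $[-\frac12,\frac12]$ and independent of $W$. Its characteristic function is $\phi(t)\zeta(t)$, where $\zeta(t)=\sin(ht/2)/(ht/2)$, with $\zeta=1$ if $h=0$.

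Fix $M>0$, put $\varepsilon=c_0/a$, and apply \eqref{ess} to $F^\#$ and $F_0$ with $T=M\sigma_n$. On $|t|\le\varepsilon\sigma_n$, we have $|\phi\zeta-\phi_0|\le|\Delta|+h^2t^2|\phi_0|$. By \eqref{key}, this range contributes $O(n^{-5/4})$. Outside it, the contribution of $\phi_0$ is exponentially small, and there are two kinds of points.

First, suppose that $h>0$ and $t=2\pi j/h+t'$ with $j\ne0$ and $|t'|\le\varepsilon\sigma_n$. Then $\phi(t)=\phi(t')$ and $|\zeta(t)/t|\le|t'|/t^2$. By \eqref{key}, each of the boundedly many $j$ contributes $O(n^{-2})$. Second, for all remaining $t$, the point $t/\sigma_n$ lies in a fixed compact set to which Lemma \ref{Lfar} applies. Thus
\[
\limsup_{n\to\infty} n\sup|F^\#-F_0|\le C/M,
\]
with $C$ independent of $M$. Since $M$ is arbitrary, $\sup|F^\#-F_0|=o(1/n)$.

If $h=0$, then $F=F^\#$. If $h>0$, then $F(x)=F^\#(h\lfloor x/h\rfloor+h/2)$. By \eqref{cum}, $n\kappa_3\to\sqrt2\,b$ and $n\kappa_4\to4$, while $nh\to\sqrt2\,\ell$. Therefore, uniformly in $x$,
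\[
n(F(x)-\Phi(x))=\Phi'(x)\Big[\sqrt2\,\ell\Big(\frac12-\Big\{\frac xh\Big\}\Big)-\frac{\sqrt2\,b(x^2-1)+x^3-3x}6\Big]+o(1).
\]
Here $\{\cdot\}$ is the fractional part, and the term containing it is absent if $\ell=0$. The factor $\frac12-\{x/h\}$ runs through $(-\frac12,\frac12]$ on every interval of length $h$, and $h\to0$. Taking the supremum of the absolute value proves the theorem.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{Lmom} and \ref{Lfar}}

\begin{proof}[Proof of Lemma \ref{Lmom}]
By H\"older's inequality, it suffices to prove the bound on $X_{j+1}$ for even $p$. We use induction on $p$, the case $p=2$ being contained in \eqref{mom}. In the expansion of $g(z-x)-1$ at infinity, only the powers $z^{-q}$ with $q\ge2$ occur, with coefficients bounded by $(q-1)(|x|+a)^{q-2}$. So \eqref{G} gives
\[
M_p(\lambda(j))\le C_p\sum_{r=1}^{p/2}\ \sum_{i_1<\dots<i_r\le j}\ \sum_{l=1}^r(|X_{i_l}|+a)^{p-2r}.
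\]
By the induction hypothesis,
\[
\E X_{j+1}^p=\E M_p(\lambda(j))\le C_p\sum_{r=1}^{p/2}n^r(n+\alpha)^{p/2-r}\le C_p\,n(n+\alpha)^{p/2-1}.
\]

Next, by \eqref{mom},
\[
M_4-\E M_4=3\sum_{i\le j}\big(X_i^2-(i-1)+bX_i\big).
\]
This is a sum of martingale differences with $L^p$ norms at most $C_p(n+\alpha)$. The inequalities of Burkholder \cite[Theorem 2.10]{HH} and Minkowski bound its $L^p$ norm by $C_p\sqrt n(n+\alpha)$.

Finally, the conditional variances of the $X_j$ sum to $\sigma_n^2$. Rosenthal's inequality for martingales \cite[Theorem 2.12]{HH} gives
\[
\E|S_n|^p\le C_p\Big(\sigma_n^p+\sum_{j\le n}\E|X_j|^p\Big)\le C_pn^p,
\]
because $\alpha\le n^2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lfar}]
We condition on the diagram outside many small, well separated windows, in the spirit of the local limit theorem for Gibbs fields of Dobrushin and Tirozzi \cite{DT}. Constants may depend on $\alpha$ and $\mathcal K$, and $n$ is large.

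\emph{Step 1: windows.} Fix integers $r\ge6$ and $L$, to be chosen below. Call the rows with index divisible by $r+1$ walls. For $i\ge1$, window $i$ is the rectangle formed by the $r$ rows between the $i$th and $(i+1)$th walls and by the columns $j$ with $\lambda_{(i+1)(r+1)}<j\le\lambda_{i(r+1)}$. The part of $\lambda$ inside a window of width $w$ is a partition $\tau$, of some size $A$, in an $r\times w$ rectangle. Replacing $\tau$ by any other partition of $A$ in this rectangle gives another partition of $n$. Call the window good if
\[
7\le w\le L\qquad\text{and}\qquad 9\le A\le rw-9.
\]

For every $\alpha>0$ one has $\PP_\alpha(\lambda_1=l)\le\frac\alpha{2\pi}(ne^2/(\alpha l^2))^l$; see \cite{CRT}, where this is deduced from \cite{F04}. Combine this bound, its transpose, and Proposition \ref{Psemi}(iii). Outside an event of probability $Ce^{-c\sqrt n}$, we have $\lambda_1,\lambda_1'\le C_1\sqrt n$, and $\lambda$ has at least $c_1\sqrt n$ removable boxes.

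The first $r$ rows, the walls, and the windows with at most six removable boxes together contain at most $r+7C_1\sqrt n/r$ removable boxes. The windows of width greater than $L$ contain at most $rC_1\sqrt n/L$. Choose $r$, and then $L$, so that each of these numbers is at most $c_1\sqrt n/3$. Then at least $c_1\sqrt n/(3r)$ windows have width at most $L$ and at least seven removable boxes. In such a window $\tau$ has seven distinct nonzero parts, so $w\ge7$, $A\ge28$ and $rw-A\ge21$. Hence the window is good.

Condition on the first $r$ rows, the lengths of the walls, and the sizes $A$ in all windows. This determines which windows are good. Outside an event of probability $Ce^{-c\sqrt n}$, we can select, by a fixed rule, $k=\lfloor n^{1/8}\rfloor$ good windows whose indices differ pairwise by at least $k^2$. Condition further on the partitions in all other windows. The remaining variables $(\tau_1,\dots,\tau_k)$ range over a product $\mathcal T_1\times\dots\times\mathcal T_k$ of sets of bounded size, with weights proportional to \eqref{hook}. Moreover $S_n$ is a constant plus $\sum_lS(\tau_l)$, where $S(\tau)$ is the sum of the contents of the partition $\tau$.

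\emph{Step 2: the conditional law.} Fix a reference element of each $\mathcal T_l$. Let $q_l$ be the conditional law of $\tau_l$ when the other $\tau_{l'}$ take their reference values. The hooks $h_1,h_2$ of a box depend on at most two of the $\tau_l$. They depend on both $\tau_l$ and $\tau_{l'}$ only if the box lies in a row of one of these windows and a column of the other. There are at most $rL$ such boxes. Their legs are at least $k^2$, and their hooks vary by $O(1)$. Hence the conditional law is proportional to
\begin{equation}\label{gibbs}
e^{V}\prod_lq_l(\tau_l),\qquad V=\sum_{l<l'}V_{ll'}(\tau_l,\tau_{l'}),\qquad\sum_{l<l'}\sup|V_{ll'}|\le C.
\end{equation}

We claim that $q_l(\tau)\ge c$ for all $\tau\in\mathcal T_l$. Consider the $r$ boxes that lie in the rows of the window and in the column at distance $j$ to its left. Their hooks $h_1$ have the form $H+a\tau(i)-i/a$, $1\le i\le r$. Here $\tau(i)$ is the $i$th part of $\tau$, and $H\ge a(j-1)$ does not depend on $\tau$ or $i$. Since $\sum_i\tau(i)=A$ is fixed, Taylor's formula shows that the sum of their logarithms varies with $\tau$ by $O(j^{-2})$. For bounded $j$ this also holds, because all hooks are at least $1/a$. The same argument applies to $h_2$. It also applies, with the column lengths of $\tau$, to the boxes above the window. The boxes inside the window contribute $O(1)$. Summing over $j$ shows that $\log q_l$ has bounded oscillation, which proves the claim.

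\emph{Step 3: one window.} We show that $a+1/a$ and $2a+1/a$ both occur as differences $S(\tau)-S(\tau')$ with $\tau,\tau'\in\mathcal T_l$. Taking the complement in the rectangle and rotating it by $180^\circ$ preserves these differences, so we may assume that $9\le A\le rw/2$. Since $w\ge7$ and $r\ge6$, the intervals $[5+4y,5+wy]$, $1\le y\le r-3$, cover all integers in $[9,rw/2]$. Choose $y$ such that the corresponding interval contains $A$. Fill the first $y$ rows with lengths in $[4,w]$ and total size $A-5$. Below them place one of the partitions $(4,1)$, $(3,2)$ and $(3,1,1)$. Up to a common constant, the three content sums are
\[
6a-1/a,\qquad 4a-2/a,\qquad 3a-3/a,
\]
which gives the two differences.

For $s\in\mathcal K$, the numbers $e^{is(a+1/a)}$ and $e^{is(2a+1/a)}$ are not both $1$. By compactness and Step 2, there is a constant $\rho\in(0,1)$ such that
\[
\Big|\sum_{\tau\in\mathcal T_l}q_l(\tau)e^{isS(\tau)}\Big|\le\rho\qquad(s\in\mathcal K,\ 1\le l\le k).
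\]

\emph{Step 4: conclusion.} Expand $e^V=\sum_jV^j/j!$ in \eqref{gibbs}. Each product of $j$ interactions involves at most $2j$ windows, and every other window contributes a factor of modulus at most $\rho$. The normalizing constant in \eqref{gibbs} is at least $e^{-C}$. So the conditional expectation of $e^{isS_n}$ has modulus at most
\[
e^C\sum_{j\ge0}\frac{C^j}{j!}\rho^{k-2j}=e^{C+C/\rho^2}\rho^k .
\]
Adding the probability of the exceptional event completes the proof.
\end{proof}

\end{document}
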